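\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}_{\pm}}
\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}

\begin{document}
\title{Orthogonal discriminants and the character table}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The character table of a finite group, even with its power maps, does not determine the discriminants of the invariant quadratic forms on the rational absolutely irreducible representations. For solvable groups it determines all orthogonal discriminants, by a closed formula. The groups $E_8(q)$, $q$ not a square, and $E_7(2^{2a+1})$ have discriminant fields that are not Galois over $\Q$. Every other non-abelian discriminant field of a finite group comes from one of finitely many quasisimple groups, or possibly from $\Sp_{2n}(2)$ (see Remark \ref{open}).
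\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $\chi$ an irreducible character of $G$ of even degree and indicator $+$. The discriminant of the invariant quadratic form is a square class $\dd(\chi)$ of the character field. Braun and Nebe \cite{BN} set the goal of finding the invariant forms from the character table, and treated $\mathrm{SL}_2(q)$. Nebe and Parker \cite{NP} showed that $\dd(\chi)$ decides which of the two orthogonal groups contains the reduction of the representation modulo a prime not dividing $|G|$. Discriminants are now known for many groups of the Atlas \cite{BNP} and for some further series of Lie type \cite{HN,Hoyer}.

A formula in terms of the character table can only produce square classes that are Galois invariant, because the Galois automorphisms are symmetries of the table. The group $J_1$ has irrational characters whose discriminants are not invariant \cite{NP}. Breuer, Nebe and Parker \cite{BNP} ask which of the fields $\Q(\chi)(\sqrt{\dd(\chi)})$ are Galois over $\Q$. For solvable groups these fields are known to be abelian, see \cite{BNP,Nsolv}. For rational characters there is no Galois obstruction at all.

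This paper investigates for all finite groups how far the character table determines the discriminants. For solvable groups we obtain a closed formula (Theorem \ref{solv}). In general no formula exists, not even for rational characters: if $q$ is an even power of a large prime, then the character table of $E_8(q)$ has an automorphism that commutes with all power maps and interchanges two rational characters with different discriminants (Theorem \ref{table}). The same characters for non-square $q$, and their analogues in $E_7(2^{2a+1})$, give two infinite series of simple groups with non-Galois discriminant fields (Theorem \ref{exc}). Finally we show that all non-abelian discriminant fields come from these two series, from finitely many further quasisimple groups, or from $\Sp_{2n}(2)$ (Theorem \ref{class}). We could not decide whether the last series really contributes. Only Theorem \ref{class} uses the classification of finite simple groups. Clifford invariants, and Parker's conjecture that all discriminants are odd (see \cite{Nsolv}), are not treated in general.

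\section{Discriminants of characters}

The discriminant of a non-degenerate quadratic space $V$ of even dimension $n$ is the square class $\dd(V)=(-1)^{n/2}\det(V)$. Let $\irr^+(G)$ be the set of irreducible characters of $G$ of even degree and indicator $+$. Let $\chi\in\irr^+(G)$ and $K=\Q(\chi)$. There is a unique $\dd(\chi)\in K^\times/(K^\times)^2$ which, for every extension $K'$ of $K$ and every $K'G$-module affording $\chi$, represents the discriminant of the non-zero invariant forms \cite{Ndet,NP}. To compute it one may take for $K'$ the function field of the Severi--Brauer variety of the Schur algebra of $\chi$, in which $K$ is algebraically closed. Automorphisms of $G$ preserve $\dd$, and $\dd(\chi^\sigma)=\dd(\chi)^\sigma$ for all Galois automorphisms $\sigma$.

\begin{Definition}
The {\em discriminant field} of $\chi$ is $\Delta(\chi):=K(\sqrt{\dd(\chi)})$. Let $k$ be the maximal abelian extension of $\Q$. We write $\delta(\chi)\in k^\times/(k^\times)^2$ for the determinant of the invariant form on the $kG$-module affording $\chi$. A quadratic space over $k$ is {\em trivial} if its determinant is a square.
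\end{Definition}

Since $-1$ is a square in $k$, the field $\Delta(\chi)$ is abelian over $\Q$ if and only if $\delta(\chi)=1$.

\begin{Example}\label{rules}
\begin{itemize}
\item[(a)] All rational numbers are squares in $k$. So spaces with a rational Gram matrix, hyperbolic spaces and spaces $V\perp V$ are trivial.
\item[(b)] Let $K$ be a quadratic field and $d\in K^\times$. If the square class of $d$ is Galois invariant, then $d$ is a square in $k$, because $K(\sqrt d)$ is Galois of degree $2$ or $4$ over $\Q$.
\item[(c)] Let $V$ be an orthogonal $kG$-module and $N\le G$. Then $V$ is the orthogonal sum of a hyperbolic space and of the isotypic components belonging to the real irreducible characters of $N$. Such a component is a tensor product $V_1\otimes V_2$ of two bilinear spaces, both symmetric or both alternating, where $V_1$ is a simple $kN$-module. Its determinant is $\det(V_1)^{\dim V_2}\det(V_2)^{\dim V_1}$.
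\end{itemize}
\end{Example}

\begin{Example}\label{trace}
Let $M$ be a non-real abelian number field and $K$ a real subfield. For real $a\in M^\times$ the norm $N_{M/K}(a)$ is a square, and complex conjugation has determinant $(-1)^{[M:K]/2}$ on $M$. So the form $\mathrm{Tr}_{M/K}(ax\bar y)$ has discriminant $\disc(M/K)$, and the trace form of a Hermitian space of dimension $r$ has discriminant $\disc(M/K)^r$. The same holds after extending scalars to a field $K'$ as above.

The class $\disc(M/K)$ corresponds to the sign of the regular permutation representation of $\Gal(M/K)$. Hence it is non-trivial if and only if the Sylow $2$-subgroup of $\Gal(M/K)$ is cyclic. In that case its square root generates the unique quadratic extension of $K$ in $M$.
\end{Example}

\section{Methods}

\subsection{Clifford theory over $k$}

The next proposition continues the Clifford theory of orthogonal representations in \cite[Section 3.3]{BN}.

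\begin{Proposition}\label{reduction}
Let $\chi\in\irr^+(G)$ with $\delta(\chi)\ne1$. Then $\delta(\chi)=\delta(\psi)$ for some $\psi\in\irr^+(X)$, where $X$ is a quasisimple section of $G$ with $|Z(X)|\le2$.
\end{Proposition}

\begin{proof}
We use induction on $|G|$. The group $G$ is not abelian. So if all its proper normal subgroups have order at most $2$, we can take $X=G$. Otherwise let $N$ be a proper normal subgroup with $|N|>2$. Let $V$ afford $\chi$ over $k$ and let $\theta$ be a constituent of $\chi|_N$. As $V$ is not hyperbolic, $\theta$ is real. The isotypic components of $V|_N$ are mutually orthogonal and isometric, so their number is odd. If there is more than one, then $\delta(\chi)$ is the invariant of the Clifford correspondent of $\chi$, and induction applies.

So let $V=V_1\otimes V_2$, where $V_1$ affords $\theta$. If $\theta(1)$ is even, then $\delta(\chi)=\det(V_1)^{\dim V_2}$. Alternating forms have square determinant, so $\theta\in\irr^+(N)$ and $\delta(\chi)=\delta(\theta)$.

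Let $\theta(1)$ be odd. Then both forms are symmetric, $\dim V_2$ is even and $\delta(\chi)=\det(V_2)$. Each $g\in G$ acts as a tensor product $g_1\otimes g_2$ of similitudes. In odd dimension every similitude has a unique multiple in the special orthogonal group, so we may assume $g_1\in\mathrm{SO}(V_1)$. Then $g\mapsto g_2$ is an irreducible orthogonal representation of $G$. It is trivial on the kernel of $\det\theta$, which has index at most $2$ in $N$. So induction applies to a proper quotient of $G$.
\end{proof}

In particular $\delta(\chi)=1$ whenever $G$ is solvable.

\subsection{Brauer trees}

For blocks of defect one the following lemma is closely related to the criterion in \cite{NP}.

\begin{Lemma}\label{tree}
Let $\ell$ be an odd prime. Suppose that $\chi\in\irr^+(G)$ and $\chi'$ are adjacent non-exceptional characters on the real stem of an $\ell$-modular Brauer tree, joined by the simple module $S$. Then the $\ell$-adic valuation $v$ used to define the tree satisfies
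$$v(\dd(\chi))\equiv v\bigl(|G|/\chi(1)\bigr)\dim S\pmod 2 .$$
\end{Lemma}

\begin{proof}
Let $R$ be the ring of integers in a sufficiently large unramified extension of $\Q_\ell$. The projective cover $P$ of $S$ over $R$ spans $V\oplus V'$, with characters $\chi$ and $\chi'$. It is self-dual, so it carries a unimodular invariant bilinear form. For this form $V\perp V'$, and the restriction to $V$ is symmetric. If $e$ is the projection onto $V$, then $eP$ is the dual lattice of $P\cap V$. So $v(\dd(\chi))$ is congruent to the $R$-length of
$$eP/(P\cap V)\cong(1-e)P/(P\cap V').$$
The only composition factor of this module is $S$. Its multiplicity is the length of $e\Lambda/(\Lambda\cap e\Lambda)$, where $\Lambda=\End_{RG}(P)\subseteq R\oplus R$. The order $\Lambda$ is self-dual for the trace form with weights $\chi(1)/|G|$ and $\chi'(1)/|G|$. Hence $e\Lambda=R$ and $\Lambda\cap e\Lambda=(|G|/\chi(1))R$.
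\end{proof}

\subsection{Harish-Chandra series}\label{HC}

Let $\bG$ be a simple algebraic group in characteristic $p$ with Steinberg map $F$, and $G=\bG^F$. Let $L$ be a Levi subgroup of the $BN$-pair of $G$, let $\lambda$ be a simple cuspidal $kL$-module, and let $W(\lambda)$ be its stabilizer in the relative Weyl group of $L$. The parabolic subgroups $P=LU_P$ with Levi complement $L$ are the chambers of a real hyperplane arrangement. For a $kG$-module $V$ put
$$E_P=E_P(V):=\Hom_L(\lambda,V^{U_P}).$$
Averaging over $U_P$ gives a projection $i_P:\Hom_L(\lambda,V)\to E_P$. Each $z\in W(\lambda)$ defines, up to a scalar, an operator $\nu_z$ on $\Hom_L(\lambda,V)$ with $\nu_zE_P=E_{zP}$. We write $\doteq$ for equality up to a non-zero scalar {\em that does not depend on $V$}.

We use the following facts from \cite{HL} and \cite[Theorem 8.6]{Lbook}; see also \cite[Chapter 10]{Carter} and \cite[Sections 3.1, 3.2]{GM}.
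\begin{itemize}
\item[(H1)] The maps $i_P:E_{P'}\to E_P$ are bijective.
\item[(H2)] The Hecke algebra $H$ of $R_L^G\lambda$ has a basis $(T_z)_{z\in W(\lambda)}$ acting on $E_P$ by $T_z\doteq i_P\nu_z$. If $V$ is a simple constituent of $R_L^G\lambda$, then $E_P(V)$ is a simple $H$-module.
\item[(H3)] We have $W(\lambda)=W_0\rtimes C$, where $W_0$ is a reflection group and $C$ stabilizes the $W_0$-chamber containing $P$. The $T_z$ with $z\in W_0$ are the standard basis of an Iwahori--Hecke algebra $H_0$. Its generators satisfy $(T_a+1)(T_a-p_a)=0$ with powers $p_a>1$ of $p$. For $c\in C$ we have $T_cT_z\doteq T_{cz}$ and $T_zT_c\doteq T_{zc}$. If $Z(\bG)$ is connected, then $C=1$.
\end{itemize}
The possible types and parameters of $H_0$ are known from \cite{Lbook}. By \cite[Section 9.3]{GP} they give the following.
\begin{itemize}
\item[(H4)] All simple $H_0$-modules can be realized over $\Q$, unless $H_0$ has a factor of type $E_7$ or $E_8$. In that case $G$ is of type $E_7(q)$ or $E_8(q)$. The only exceptions for such a factor are its modules of dimension $512$, respectively $4096$, which can be realized over $\Q(\sqrt q)$.
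\end{itemize}
The dihedral factors cause no exception. For the parameters $(q,q)$, $(q,q^3)$, $(q,q^9)$ in type $I_2(6)$, and $(q,q^2)$ with $q=2^{2a+1}$ in type $I_2(8)$, the numbers $2\cos(2\pi j/m)\sqrt{p_ap_b}$ that define the two-dimensional modules of type $I_2(m)$ are rational.

\begin{Lemma}\label{gallery}
Assume $C=1$. If $P'$ lies in the same $W_0$-chamber as $P$ or as $P''$, then $i_Pi_{P'}\doteq i_P$ on $E_{P''}$.
\end{Lemma}

\begin{proof}
If $P'$ lies on a minimal gallery from $P$ to $P''$, then $U_{P'}=(U_{P'}\cap U_P)(U_{P'}\cap U_{P''})$ and equality holds. Crossing a wall that is not a reflecting hyperplane of $W_0$ and crossing back gives a non-zero scalar, because the corresponding module induced from $\lambda$ in relative rank one is simple. These two facts give the claim when $P'$ is adjacent to $P$, or to $P''$, inside a $W_0$-chamber. The general case follows by induction along a minimal gallery in that chamber.
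\end{proof}

\section{The orthogonal discriminants of solvable groups}

We write $\zeta_f$ for a primitive $f$-th root of unity and $n_2$ for the $2$-part of $n$.

\begin{Theorem}\label{solv}
Let $G$ be solvable, $\chi\in\irr^+(G)$, $K=\Q(\chi)$ and $n=\chi(1)$. Let $f$ be the least positive integer such that $K\subseteq\Q(\zeta_f)$ and such that $f$ is divisible by every odd prime modulo which $\chi$ is reducible. Consider the condition
\begin{equation}\tag{$*$}
\text{the Sylow $2$-subgroup of }\Gal(\Q(\zeta_f)/K)\text{ is cyclic of order }n_2 .
\end{equation}
If $(*)$ holds, then $\Delta(\chi)$ is the unique quadratic extension of $K$ in $\Q(\zeta_f)$. Otherwise $\dd(\chi)=(-1)^{n/2}$.
\end{Theorem}

By the Fong--Swan theorem, $\chi$ is reducible modulo $p$ if and only if it agrees with a reducible character on the $p$-regular classes. So $f$, and with it $\dd(\chi)$, can be read off from the ordinary character table.

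\begin{proof}
We combine Clifford correspondence with Galois action, as in Cram's work \cite{Cram} on character fields.

{\em Step 1: an inducing character.} Fix a chief series $1=N_0<\dots<N_r=G$ and put $(H_0,\eta_0)=(G,\chi)$. Given $(H_{i-1},\eta_{i-1})$, choose a constituent $\theta_i$ of the restriction of $\eta_{i-1}$ to $N_i\cap H_{i-1}$. Let $H_i$ be its stabilizer in $H_{i-1}$ and $\eta_i\in\irr(H_i)$ the Clifford correspondent. Put $(H,\gamma)=(H_r,\eta_r)$ and $M=\Q(\gamma)$. Then $\gamma^G=\chi$, and $\gamma$ restricts to a multiple of $\theta_i$ on $N_i\cap H=N_i\cap H_{i-1}$.

As $\gamma$ is homogeneous on a normal series with factors of prime power order, it is in a unique way a product $\prod_p\gamma_p$ of $p$-special characters. Restriction maps the $p$-special characters injectively to irreducible characters of a Sylow $p$-subgroup. For both facts see \cite[Chapter 2]{Ibook}. Therefore
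$$M=\Q(\gamma_2)(\zeta_m),$$
where $m$ is odd and is divisible exactly by the odd primes $p$ with $\gamma_p\ne1$.

{\em Step 2: the discriminant.} The pair $(H,\gamma)$ is unique up to conjugacy, and its stabilizer is $H$ because $\gamma^G$ is irreducible. So there is a subgroup $H^*\le N_G(H)$ with $H^*/H\cong\Gal(M/K)$ that permutes the conjugates of $\gamma$ over $K$ regularly. In particular $[M:K]\gamma(1)$ divides $n$. The character $\chi^*=\gamma^{H^*}$ has field $K$ and indicator $+$. The space affording $\chi$ is an orthogonal sum of copies of the space affording $\chi^*$. The latter is the trace from $M$ of a Hermitian or symmetric space affording $\gamma$, according as $\gamma$ is non-real or real. We claim that
\begin{equation}\label{formula}
\dd(\chi)=\begin{cases}\disc(M/K)^{n/[M:K]}&\text{if $\gamma$ is not real,}\\(-1)^{n/2}&\text{if $\gamma$ is real.}\end{cases}
\end{equation}
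The first line is Example \ref{trace}. If $\gamma$ is real, then $\gamma=\gamma_2$ is orthogonal and stays irreducible on a Sylow $2$-subgroup. By Roquette's theorem this restriction is induced from a character with the same field which is either linear or a two-dimensional character of a dihedral $2$-group. The form is then a multiple of a sum of squares, since a rotation of order $4$ gives an orthogonal basis of the plane with equal norms. If $\gamma(1)$ is even, its trace form has square determinant. If $\gamma(1)=1$, then $M=\Q$ and $\chi$ is afforded by a space with an orthonormal basis. This proves \eqref{formula}.

{\em Step 3: an odd prime $p$ divides $m$ if and only if it divides $f$.} Call a character {\em $p$-good} if it is $p$-rational and irreducible modulo $p$. Then $p\nmid f$ means that $\chi$ is $p$-good. By \cite{Ilift}, every irreducible Brauer character of a solvable group has a unique $p$-good lift, and the constituents of a $p$-good character on a normal subgroup are $p$-good.

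If $\eta_{i-1}$ is $p$-good, then so is $\theta_i$, and hence so is $\eta_i$. So if $\chi$ is $p$-good, then $\gamma$ is $p$-rational and $p\nmid m$. Conversely let $p\nmid m$. Then $\gamma$ and all $\theta_i$ are $p'$-special, hence $p$-good. By uniqueness of the lift, $\theta_i$ has the same stabilizer as its reduction modulo $p$. The Clifford correspondence for Brauer characters now shows successively that $\eta_{r-1},\dots,\eta_0=\chi$ are $p$-good.

Since $K\subseteq M$, the odd part of $f$ divides $m$. So $\Q(\zeta_f)\subseteq M$ if $f$ is odd. This also holds if $\gamma(1)$ is odd, for then $\gamma_2$ is linear and $M$ is a cyclotomic field.

{\em Step 4: $n\equiv2\pmod4$.} Let $\gamma$ be non-real. Then $[M:K]\equiv2\pmod 4$ and $\gamma(1)$ is odd. If $f>1$, then $\Q(\zeta_f)$ is a non-real subfield of $M$, so $(*)$ holds and \eqref{formula} gives the stated field. If $f=1$, then $(*)$ fails, $K=\Q$, $m=1$, $M=\Q(i)$ and $\dd(\chi)=-1$.

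Let $\gamma$ be real. Then $\dd(\chi)=-1$ and $f$ is a power of $2$. Either $f=1$ and $(*)$ fails, or $K$ is the maximal real subfield of $\Q(\zeta_f)=K(i)$ and $(*)$ holds. Both cases agree with the theorem.

{\em Step 5: $n\equiv0\pmod4$.} Suppose that a non-real abelian field has over $K$ a Galois group whose Sylow $2$-subgroup is cyclic of order at least $4$. Then complex conjugation is a square in this group, so the field does not contain $i$.

Let $\dd(\chi)\ne1$. By \eqref{formula} and Example \ref{trace}, $\gamma$ is non-real of odd degree and the Sylow $2$-subgroup of $\Gal(M/K)$ is cyclic of order $n_2$. Hence $i\notin M$, so $M=\Q(\zeta_m)$. By Step 3 the degree $[M:\Q(\zeta_f)]$ is odd. Thus $(*)$ holds and $\Delta(\chi)$ is as stated.

Conversely assume $(*)$. Then $f$ is odd, so $\Q(\zeta_f)\subseteq M$. As $[M:K]$ divides $n$, both $n/[M:K]$ and $[M:\Q(\zeta_f)]$ are odd, and \eqref{formula} gives $\dd(\chi)\ne1$.
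\end{proof}

Nebe \cite{Nsolv} proved that the discriminants of solvable groups have even valuation at the dyadic primes. Step 5 gives more when the degree is divisible by $4$.

\begin{Corollary}
If $G$ is solvable and $4$ divides $\chi(1)$, then no dyadic prime ramifies in $\Delta(\chi)/\Q(\chi)$.
\end{Corollary}

\section{The exceptional characters of $E_7(q)$ and $E_8(q)$}

We use the notation of \cite[Section 13.9]{Carter} for unipotent characters. The characters $\phi_{4096,11},\phi_{4096,12}$ of $E_8(q)$ and $\phi_{512,11},\phi_{512,12}$ of $E_7(q)$ have even degree. They can be realized over their character field $\Q(\sqrt q)$. If $q$ is not a square, then the two characters of each pair are Galois conjugate \cite{Gval}.

\begin{Theorem}\label{exc}
Let $G$ and $\{\chi_1,\chi_2\}$ be as in the following table.
\begin{center}
\def\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
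$G$&$q$&$\{\chi_1,\chi_2\}$&$e$\\ \hline\hline
$E_8(q)$&all&$\{\phi_{4096,11},\phi_{4096,12}\}$&$15$\\ \hline
$E_7(q)$&$2^{2a+1}$&$\{\phi_{512,11},\phi_{512,12}\}$&$9$\\ \hline
\end{tabular}
\end{center}
Then $\dd(\chi_1)\dd(\chi_2)$ has odd valuation at some prime dividing the cyclotomic value $\Phi_e(q)$. In particular $\dd(\chi_1)\ne\dd(\chi_2)$. If $q$ is not a square, then $\Delta(\chi_1)$ and $\Delta(\chi_2)$ are not Galois over $\Q$.
\end{Theorem}

\begin{proof}
We first show that $\Phi_e(q)$ is not a square. The number $\Phi_9(q)=q^6+q^3+1$ lies strictly between $(q^3)^2$ and $(q^3+1)^2$. For $\Phi_{15}(q)=q^8-q^7+q^5-q^4+q^3-q+1$ put $N=16q^4-8q^3-2q^2+7q$. Then
\begin{align*}
256\,\Phi_{15}(q)-(N-5)^2&=12q^4+204q^3-69q^2-186q+231,\\
(N-4)^2-256\,\Phi_{15}(q)&=20q^4-220q^3+65q^2+200q-240,
\end{align*}
and both are positive for $q\ge11$. The values for $q\le9$ are $151$, $4561$, $49981$, $315121$, $4956001$, $14709241$, $38316961$, and none is a square.

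So some prime $\ell$ divides $\Phi_e(q)$ to an odd power. In our cases $\Phi_e(q)$ is prime to $e$, so $q$ has order $e$ modulo $\ell$. The Sylow $\ell$-subgroups of $G$ are cyclic and $v(|G|)=v(\Phi_e(q))$ is odd. By \cite{Gtree,CDR}, with a suitable numbering of $\chi_1,\chi_2$, the real stem of the Brauer tree of the principal $\ell$-block is
\begin{align*}
E_8(q):&\quad\phi_{1,0}-\phi_{84,4}-\phi_{1344,8}-\chi_1-\cdots\bullet\cdots-\chi_2-\phi_{1400,7}-\phi_{112,3}-\phi_{8,1},\\
E_7(q):&\quad\phi_{1,0}-\phi_{35,4}-\phi_{280,8}-\chi_1-\cdots\bullet\cdots-\chi_2-\phi_{315,7}-\phi_{56,3}-\phi_{7,1},
\end{align*}
where $\bullet$ is the exceptional vertex.

Let $S_i$ be the edge of the stem at $\chi_i$ that points away from $\bullet$. Its dimension is an alternating sum of the degrees in the subtree that it cuts off, and the non-real characters in this subtree come in pairs. Apart from $\phi_{1,0}$, all displayed characters have even degree. For odd $q$ the degree of $\phi_{d,b}$ is congruent to $d$ modulo $2$, and for even $q$ see \cite[Section 13.9]{Carter}. So $\dim S_1$ is odd and $\dim S_2$ is even. The degrees $\chi_i(1)$ are prime to $\ell$. By Lemma \ref{tree}, $v(\dd(\chi_1))$ is odd and $v(\dd(\chi_2))$ is even.

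If $q$ is not a square, then $\Delta(\chi_1)$ and $\Delta(\chi_2)$ are thus conjugate and distinct.
\end{proof}

A {\em table automorphism} is a permutation $\pi$ of the conjugacy classes that commutes with all power maps and for which $\chi\mapsto\chi\circ\pi$ permutes $\irr(G)$.

\begin{Theorem}\label{table}
Let $p$ be a sufficiently large prime and $q$ an even power of $p$. Then $E_8(q)$ has a table automorphism that interchanges the rational characters $\phi_{4096,11}$ and $\phi_{4096,12}$.
\end{Theorem}

Together with Theorem \ref{exc} and \cite{NP} this gives the following.

\begin{Corollary}
The character table and the power maps do not determine the orthogonal discriminants of rational characters. Nor do they determine the type $O^+$ or $O^-$ of their reductions modulo primes not dividing the group order: for the two characters above, the types differ for a set of primes of density $1/2$.
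\end{Corollary}

\section{The proof of Theorem \ref{table}}

Let $\bG$ be of type $E_8$ and $G=\bG^F=E_8(q)$. We take $p>30$, so that $p$ is good and $u^p=1$ for all unipotent $u$, and so large that \cite[Proposition 9.2]{Lgreen} applies. We write $C(g)$ for the centralizer in $\bG$. Centralizers of semisimple elements and centers of Levi subgroups of $\bG$ are connected.

\subsection{The permutation}

For $g\in G$ and $a\in C(g)$ choose $x\in\bG$ with $x^{-1}F(x)=a$, and put $g_a=xgx^{-1}\in G$. The class of $g_a$ depends only on the image of $a$ in $C(g)/C(g)^\circ$, and $(g_a)^j=(g^j)_a$. The twisting map $g\mapsto g_g$ of Shintani and Asai permutes the classes of $G$. Its $30$th power is
$$\pi_0:g\mapsto g_{g^{30}}.$$

Let $g=su$ be the Jordan decomposition, and let $\bM$ be the centralizer of a maximal torus of $C(g)^\circ$. Then $\bM$ is a Levi subgroup, $s$ is isolated in $\bM$, and $u$ is distinguished in $C_\bM(s)$. Both $u$ and $Z(\bM)$ lie in $C(g)^\circ$. The order of $s$ modulo $Z(\bM)$ is $1$ or a coefficient of the highest root of a simple factor of $\bM$. So it is at most $6$, and always $g^{60}\in C(g)^\circ$. If $g^{30}\notin C(g)^\circ$, then this order is $4$, and we are in one of the following cases.
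\begin{center}
\def\arraystretch{1.3}
\begin{tabular}{|c||c|c||c|c|}
\hline
$\bM$&$C_\bM(s)$&$u$ in $C_\bM(s)$&$C_\bM(s^2)$&$u$ in $C_\bM(s^2)$\\ \hline\hline
$E_7$&$2A_3+A_1$&regular&$D_6+A_1$&$A_4+A_1$\\ \hline
$E_8$&$A_7+A_1$&regular&$E_7+A_1$&$E_6(a_1)+A_1$\\ \hline
$E_8$&$D_5+A_3$&regular&$D_8$&$D_7(a_2)$\\ \hline
$E_8$&$D_5+A_3$&$D_5(a_1)+A_3$&$D_8$&distinguished\\ \hline
\end{tabular}
\end{center}
The Jordan types in $D_6$ and $D_8$ are $(5,5,1,1)$, $(9,5,1,1)$ and $(7,5,3,1)$. The last line describes a single class $\mathcal C$ of $\bG$. For $g\in\mathcal C$ the group $C(g)$ is the direct product of $\langle s\rangle\cong C_4$ and a connected unipotent group. So $\mathcal C^F$ consists of four classes of $G$, which $\pi_0$ interchanges in pairs.

We define $\pi$ to be $\pi_0$ outside $\mathcal C^F$ and the identity on $\mathcal C^F$. Then $\pi^2=1$.

\begin{Lemma}
The permutation $\pi$ commutes with all power maps.
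\end{Lemma}

\begin{proof}
It suffices to treat the $j$-th power map for a prime $j$. If $j=p$, then $g^p$ is semisimple, so $C(g^p)$ is connected. Hence both $\pi(g)^p$ and $\pi(g^p)$ are conjugate to $g^p$.

Let $j\ne p$ be odd. Since $g^{60}\in C(g)^\circ\subseteq C(g^j)^\circ$, the elements $g^{30}$ and $g^{30j}$ have the same image in the component group of $C(g^j)$. So $\pi_0$ commutes with the $j$-th power map. If $g\in\mathcal C$, then $g^j\in\mathcal C$. Conversely, if $g^j\in\mathcal C$, then the semisimple element $s\in C(g^j)$ lies in $\langle s^j\rangle$, so $g\in\mathcal C$. Hence $\pi$ also commutes with this map.

Let $j=2$. From $g^{60}\in C(g^2)^\circ$ we get that $\pi$ fixes the class of $g^2$. It remains to show that $g^{30}\in C(g^2)^\circ$ in the first three lines of the table. There $u$ lies in a Levi subgroup of $C_\bM(s^2)$ of type $A_4+A_1$, $E_6+A_1$ or $D_7$. These root lattices have no proper even overlattices, so they are primitive in the lattice $E_8$. Hence the center of this Levi subgroup is connected. It contains $s^2$ and centralizes $g^2$, so $s^2\in C(g^2)^\circ$, as required.
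\end{proof}

\subsection{The action on class functions}

Let $\mathcal D$ be the $(-1)$-eigenspace of the isometric involution $\varphi\mapsto\varphi\circ\pi$ on the class functions of $G$. We use the following results on character sheaves.
\begin{itemize}
\item[(S1)] The characteristic functions $\chi_A$ of the $F$-stable character sheaves form an orthogonal basis of the class functions \cite{Lcs}. Each $\chi_A$ is a multiple of an almost character, and so is a combination of irreducible characters from a single family \cite{Shoji}.
\item[(S2)] Every $g$ acts on the stalks of $A$ at $g$ by one and the same root of unity $\vartheta_A$, which depends only on the cuspidal sheaf from which $A$ is induced. The twisting map multiplies $\chi_A$ by $\vartheta_A^{\pm1}$ \cite{Eft}, \cite[I, Section 3]{Shoji}.
\item[(S3)] The cuspidal sheaves on a Levi subgroup $\bL$ of type $E_7$ are the $A_j\otimes\mathcal L$, where $A_1,A_2$ are the two unipotent ones and $\mathcal L$ is a Kummer local system on the one-dimensional torus $\bL/[\bL,\bL]$. We have $\{\vartheta_{A_1},\vartheta_{A_2}\}=\{\pm i\}$. If $\bL$ is $F$-stable, then $\chi_{A_1},\chi_{A_2}$ span the same space as
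$$\alpha=\phi_{512,11}-\phi_{512,12},\qquad\beta=E_7[\xi]-E_7[-\xi].$$
The only other cuspidal sheaves on Levi subgroups of $\bG$ with $\vartheta_A$ of order $4$ are two sheaves on $\bG$ itself, and these vanish outside $\mathcal C$ \cite[IV]{Lcs}, \cite{Shoji}.
\item[(S4)] Lusztig induction of the characteristic function of a cuspidal sheaf gives, up to sign, the characteristic function of the induced complex \cite[Proposition 9.2]{Lgreen}.
\end{itemize}
As $\vartheta_A$ has order at most $6$, the $(-1)$-eigenspace of $\pi_0$ is spanned by the $\chi_A$ with $\vartheta_A$ of order $4$. This space is the orthogonal sum of $\mathcal D$ and a two-dimensional space supported on $\mathcal C^F$. By (S3) the latter is spanned by the functions of the two cuspidal sheaves on $\bG$. So $\mathcal D$ is spanned by the $\chi_A$ with $A$ induced from some $A_j\otimes\mathcal L$.

The group $N_\bG(\bL)/\bL$ has order $2$ and sends $A_j\otimes\mathcal L$ to $A_j\otimes\mathcal L^{-1}$. So the induced complex is simple if $\mathcal L^2\ne1$ and has two constituents otherwise. An $F$-stable constituent requires $\mathcal L^q=\mathcal L^{\pm1}$. Therefore
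\begin{equation}\label{dimD}
\dim\mathcal D\le2\Bigl(\frac{q-3}2+\frac{q-1}2+4\Bigr)=2q+4 .
\end{equation}

\subsection{The action on characters}

Let $\bL_+$ and $\bL_-$ be $F$-stable Levi subgroups of type $E_7$ whose centers have $q-1$ and $q+1$ rational points. For $L=\bL_\pm^F$ and each of the $q\mp1$ linear characters $\theta$ of $L$, the functions $R_L^G(\alpha\theta)$ and $R_L^G(\beta\theta)$ lie in $\mathcal D$ by (S3) and (S4).

If $\theta^2\ne1$, then the centralizer of the semisimple element dual to $\theta$ is the dual of $\bL_\pm$. So $\pm R_L^G$ is a bijection between Lusztig series, and each of the two functions is a difference of two irreducible characters. There are $q-2$ pairs $\{\theta,\theta^{-1}\}$ of this kind in total, and they belong to different series. This gives $2q-4$ differences.

For the two characters $\theta$ of $L=\bL_+^F$ with $\theta^2=1$, the centralizer has type $E_8$ or $E_7+A_1$, and $R_L^G$ is Harish-Chandra induction. By the comparison theorem of Howlett and Lehrer (see \cite[Section 3.2]{GM}), each of the four functions has the shape
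$$(\psi_1-\psi_1')+(\psi_2-\psi_2'),$$
where $\psi_1,\psi_1'$ lie in one exceptional family of the series and $\psi_2,\psi_2'$ in the other. For $\alpha$ this is the induction of the difference of the two characters of degree $512$ from $W(E_7)$ to $W(E_8)$ or to $W(E_7)\times W(A_1)$. For $\beta$ it is the induction of two cuspidal characters with relative Weyl group of order $2$. By (S1) the space $\mathcal D$ is stable under projection to the families. So both $\psi_1-\psi_1'$ and $\psi_2-\psi_2'$ lie in $\mathcal D$. This gives $8$ further differences, one of which is $\phi_{4096,11}-\phi_{4096,12}$.

We have found $2q+4$ disjoint pairs of irreducible characters whose differences lie in $\mathcal D$. By \eqref{dimD} these differences are a basis of $\mathcal D$. So $\pi$ interchanges the two characters of each pair and fixes all other irreducible characters. This proves Theorem \ref{table}. \qed

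\section{The non-abelian discriminant fields}

\begin{Theorem}\label{class}
Let $G$ be any finite group and $\chi\in\irr^+(G)$ such that $\Delta(\chi)$ is not abelian over $\Q$. Then $\Delta(\chi)k=\Delta(\psi)k$ for some $\psi\in\irr^+(X)$, where $X$ is a quasisimple section of $G$ with $|Z(X)|\le2$ that occurs in the following list.
\begin{itemize}
\item[(a)] $E_8(q)$ with $q$ not a square, or $E_7(q)$ with $q$ an odd power of $2$.
\item[(b)] $\Sp_{2n}(2)$ with $n\ge4$.
\item[(c)] One of finitely many groups: a sporadic group or its double cover, ${}^2F_4(2)'$, $F_4(2)$, or a double cover of a simple group of Lie type in characteristic $2$.
\end{itemize}
Every group in (a) has a discriminant field that is not Galois over $\Q$.
\end{Theorem}

\section{The proof of Theorem \ref{class}}

The last sentence is Theorem \ref{exc}. By Proposition \ref{reduction} it remains to show that $\delta(\psi)=1$ for all $\psi\in\irr^+(X)$, where $X$ is quasisimple with $|Z(X)|\le2$ and is not in the list. For groups of Lie type we restrict to a Borel subgroup, as in \cite{BN,HN,Hoyer}. Throughout, $V$ is the orthogonal module over $k$ affording $\psi$.

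\subsection{The alternating groups}

Let $X$ be $A_n$ or $2.A_n$. An irrational irreducible character of $X$ has a quadratic field, and its Galois conjugate is its image under conjugation by a transposition. So $\dd(\psi)$ is Galois invariant and Example \ref{rules} (b) applies.

\subsection{Odd characteristic}

Here $X$ is a quotient of $G=\bG^F$ with $\bG$ simply connected. Let $B=TU$ be a Borel subgroup. As $|U|$ is odd, the complement of $V^U$ in $V$ is hyperbolic, so we may assume $V^U\ne0$. The characters $\theta$ of $T$ in $V^U$ form one orbit of the Weyl group. If they are not real, then $V^U$ is hyperbolic as well.

So let them be real. Their eigenspaces $V_\theta$ are mutually orthogonal. For a simple reflection $s$ with $s\theta\ne\theta$, applying a representative of $s$ and projecting to $V^U$ gives a bijection $A:V_\theta\to V_{s\theta}$. The operator $A^*A$ lies in the rational Hecke algebra of $\theta$ in the minimal parabolic subgroup of $s$, which is $\Q$. So $A$ is a similitude with rational multiplier, and all $V_\theta$ are isometric over $k$. If their number is even we are done. Otherwise $V_\theta$ has even dimension and $\det V=\det V_\theta$.

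We apply Section \ref{HC} to $(L,\lambda)=(T,\theta)$. The group $C$ is abelian. Indeed, let $\tilde\theta$ extend $\theta$ to the torus $\tilde T$ of a regular embedding of $G$. Then $z\mapsto{}^z\tilde\theta/\tilde\theta$ is a homomorphism from $W(\theta)$ to $\irr(\tilde T/T)$ with kernel $W(\tilde\theta)=W_0$.

The adjoint of $T_z$ is a multiple of $T_{z^{-1}}$. For the generators of $H_0$ the quadratic relation forces $T_a^*=T_a$. For $c\in C$ we may take $T_c\in\Q G$. Then $T_c^*T_c$ is a rational scalar, so after scaling $T_c$ is an isometry normalizing $H_0$. The involution is positive and the simple $H_0$-modules are defined over real fields by (H4). So each of them has an invariant symmetric form over its field of definition, unique up to scalars.

Hence the $H_0$-isotypic components of the simple $H$-module $V_\theta$ are mutually orthogonal, and they are isometric because the $T_c$ permute them transitively. Again we may assume that their number is odd. Then $\det V=\det(V_1\otimes V_2)$, where $V_1$ is a simple $H_0$-module and $V_1\otimes V_2$ has even dimension.

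Let $\dim V_1$ be even, so that $\det V$ is a power of $\det V_1$. By (H4) this is rational, unless $G$ is of type $E_7(q)$ and $\dim V_1=512$. In that case the two modules of dimension $512$ are interchanged by the automorphism $T_a\mapsto q-1-T_a$, which commutes with the involution. So they have the same determinant in $\Q(\sqrt q)$ modulo squares. This class is therefore Galois invariant, and it is trivial in $k$ by Example \ref{rules} (b).

Let $\dim V_1$ be odd, so that $\det V=\det V_2$. As in the proof of Proposition \ref{reduction}, the $T_c$ that stabilize the component act as tensor products of isometries. Their second factors generate an irreducible subgroup of $\mathrm O(V_2)$ which modulo $\pm1$ is a section of $C$. This group is finite and solvable, so $V_2$ is trivial.

\subsection{Characteristic $2$}

Here $X$ is simple. The groups $\Sp_4(2)'\cong A_6$ and $G_2(2)'\cong\mathrm{PSU}_3(3)$ were treated above, and all characters of $\Sp_6(2)$ are rational. So we exclude them.

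The group $X$ is normal of odd index in $G=\bG^F$ with $\bG$ adjoint. Since $\psi^G$ is real of odd norm, it has a real constituent. The restriction of this constituent to $X$ is a sum of an odd number of conjugates of $\psi$. So it lies in $\irr^+(G)$ and has the same invariant $\delta$. We may therefore assume that $V$ is a simple $kG$-module. Let $(L,\lambda)$ be its cuspidal support. We have $C=1$, and all simple $H$-modules are rational by (H4).

{\em Step 1: reduction to Whittaker spaces.} Let $U$ be a Sylow $2$-subgroup. As $U$ is solvable, Example \ref{rules} (c) shows that, up to a trivial space of even dimension, $V$ is the orthogonal sum of the eigenspaces of the real linear characters $\eta$ of $U$. For the groups under consideration, $[U,U]$ contains all non-simple root subgroups \cite[Lemma 7]{Howlett}. So for each $\eta$ there is a standard parabolic subgroup $Q=MU_Q$ such that $\eta$ is trivial on $U_Q$ and non-degenerate on $U\cap M$.

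For a $kM$-module $Y$ let $\Wh(Y)$ be its $\eta$-eigenspace. If $Y$ is simple, then $\dim\Wh(Y)\le1$, and $Y$ is called {\em generic} if equality holds. Harish-Chandra induction preserves $\dim\Wh$, and all non-degenerate characters are conjugate; see \cite[Section 8.1]{Carter}.

The $\eta$-eigenspace of $V$ is $\Wh(V^{U_Q})$. The constituents of $V^{U_Q}$ that are not self-dual contribute a hyperbolic space. On a self-dual generic constituent $Y$ the invariant form is non-zero on the line $\Wh(Y)$, so it is symmetric. We {\em normalize} it so that this line is trivial. Then $Y$ contributes the space
$$N_Y(V)=\Hom_M(Y,V^{U_Q}),\qquad(\varphi,\varphi')=\varphi^*\varphi'\in\End_M(Y)=k .$$
The sum of the dimensions of all these spaces is even. So it suffices to find one $\kappa\in k^\times$ such that every $N_Y(V)$ has a Gram matrix that is $\kappa$ times a rational matrix.

{\em Step 2: a form on the Hecke module.} In this step $V$ may be any orthogonal $kG$-module. Let $\Omega$ be the set of elements $w$ of the relative Weyl group of $L$ with ${}^w\lambda\cong\lambda^*$. The series of $(L,\lambda)$ contains a self-dual module, so $\Omega$ is a coset of $W(\lambda)$, and its elements normalize $W(\lambda)$. For $w\in\Omega$ with representative $\dot w$, the space $\lambda$ carries a pairing $(\ ,\ )_w$, unique up to scalars, such that
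$$(x(a),\dot w\,y(b))_V=\beta_w(x,y)\,(a,b)_w\qquad(a,b\in\lambda)$$
defines a non-degenerate bilinear form $\beta_w$ on $\Hom_L(\lambda,V)$. For $z\in W(\lambda)$ we have
\begin{gather*}
\beta_w(i_Px,y)=\beta_w(x,i_{w^{-1}P}\,y),\\
\beta_w(x,\nu_zy)\doteq\beta_{wz}(x,y),\qquad\beta_w(\nu_zx,y)\doteq\beta_{z^{-1}w}(x,y).
\end{gather*}
Fix $P_0$ and put $E=E_{P_0}(V)$. Let $w_1\in\Omega$ be the element that stabilizes the $W(\lambda)$-chamber of $P_0$. The restriction $b$ of $\beta_{w_1}$ to $E$ is non-degenerate by (H1).

Let $P$ lie in this chamber, let $w=w_1z\in\Omega$, and let $x,y\in E$. Lemma \ref{gallery} gives
\begin{align*}
\beta_w(i_Px,i_Py)&=\beta_w(x,i_{w^{-1}P_0}i_{w^{-1}P}i_Py)\doteq\beta_w(x,y),\\
\beta_w(x,y)&\doteq\beta_{w_1}(x,i_{w_1^{-1}P_0}\nu_zy)\doteq\beta_{w_1}(x,i_{w_1^{-1}P_0}i_{P_0}\nu_zy).
\end{align*}
Therefore
\begin{equation}\label{transport}
\beta_w(i_Px,i_Py)\doteq b(x,T_zy).
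\end{equation}
In the same way $b(T_ax,y)\doteq\beta_{aw_1}(x,y)\doteq b(x,T_{a'}y)$ for every simple reflection $a$ of $W(\lambda)$, where $a'=w_1^{-1}aw_1$. The scalar is $1$, since for $V=kG$ the two operators have the eigenvalues $-1,p_a$ and $-1,p_{a'}$ with $p_a,p_{a'}>1$. Lemma \ref{gallery} and the same comparison of eigenvalues show that $i_P:E\to E_P$ commutes with the generators $T_a$.

Now let $V$ be simple and in the series of $(L,\lambda)$. Then $E$ is a simple $H$-module defined over $\Q$. The equations $b(T_ax,y)=b(x,T_{a'}y)$ are rational and have a one-dimensional space of solutions. So $b=\kappa(V)b_0$ with $\kappa(V)\in k^\times$ and a rational form $b_0$.

{\em Step 3: the spaces $N_Y(V)$.} Let $(Q,M,Y)$ be as in Step 1. After conjugation we may assume that $L\le M$, that $Y$ occurs in $R_L^M\lambda$, and that $Q$ contains some $P$ in the $W(\lambda)$-chamber of $P_0$. Since $Y$ is self-dual, some $w=w_1z\in\Omega$ has a representative in $M$. Since $Y$ is generic, it occurs only once in $R_L^M\lambda$. So $E_{P\cap M}(Y)$ is spanned by one element $y_0$, and $\beta_w(y_0,y_0)\ne0$ by (H1) for $M$.

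The map $\varphi\mapsto\varphi y_0$ identifies $N_Y(V)$ with a simultaneous eigenspace in $E_P(V)$ of those generators $T_a$ that belong to $M$. Moreover
$$\beta_w(\varphi y_0,\varphi'y_0)=(\varphi,\varphi')\,\beta_w(y_0,y_0).$$
The corresponding eigenspace in $E$ is defined over $\Q$. By \eqref{transport}, $N_Y(V)$ is isometric to this eigenspace with the form
\begin{equation}\label{NY}
c_Y\,\kappa(V)\,b_0(x,T_zy).
\end{equation}
Here $c_Y\in k^\times$ is the same for all simple orthogonal modules $V$ in the series. It remains to show that the square class of $c_Y$ does not depend on $(Q,M,Y)$.

{\em Step 4: comparison with the generic module.} If some $Y$ occurs at all, then $\lambda$ is generic and $R_L^G\lambda$ has a unique generic constituent $V_0$. By uniqueness it is self-dual. We normalize its form. It occurs exactly once in $R_M^GY$, so $N_Y(V_0)$ is a line.

Give $R_M^GY$ the induced form. The line $\Wh(R_M^GY)$ is spanned by a function supported on the open double coset of $Q$ and $U$. Its non-zero values are $M$-translates of $\pm y$ for a generator $y$ of $\Wh(Y)$. Its norm is thus an integer multiple of $(y,y)$, and the line is trivial. An embedding $\iota:V_0\to R_M^GY$ maps $\Wh(V_0)$ onto this line, so $\mu=\iota^*\iota$ is a square.

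Let $\iota_1:V_0\to Y$ correspond to $\iota$ under Frobenius reciprocity. Then $\iota_1^*$ spans $N_Y(V_0)$, and $\iota^*\iota=\sum_{g\in G/Q}g\,\iota_1^*\iota_1g^{-1}$. Taking traces gives
$$\mu\dim V_0=[G:Q]\,(\iota_1^*,\iota_1^*)\dim Y .$$
So $N_Y(V_0)$ is trivial. By \eqref{NY} for $V_0$, the element $c_Y\kappa(V_0)$ is a square for every $Y$. Hence $\kappa=\kappa(V)\kappa(V_0)$ has the property required in Step 1. This proves Theorem \ref{class}. \qed

\begin{Remark}\label{open}
A Sylow $2$-subgroup of $\Sp_{2n}(2)$ has linear characters that are non-trivial on non-simple root subgroups, so Step 1 fails for these groups. We do not know whether any of them has a non-abelian discriminant field. If none has, then case (b) of Theorem \ref{class} can be deleted. Case (c) cannot be deleted, because of $J_1$ \cite{NP}, but we have not determined which of its groups are needed.
\end{Remark}

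\end{document}
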